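# Witten rigidity with coefficients, and Toeplitz operators on arbitrary spin manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Yu proved that the Toeplitz–Witten operators of an odd-dimensional spin $S^1$-manifold $M$ are rigid when $M$ is simply connected, $H^3(M;\mathbb R)=0$, and the symbol $g$ is an invariant map to $SO(N)$. We remove both topological hypotheses. We also allow $g$ to be any equivariant automorphism whose nonzero-weight parts over the fixed set are torsion in K-theory. We show that this condition is sharp, and give a necessary and sufficient criterion for an arbitrary equivariant $g$. The rigidity statement follows from a rigidity and vanishing theorem with coefficients in equivariant K-theory. That theorem holds integrally, for families of any fibre dimension, and includes non-spin cases.

## 1. Introduction

Throughout, $G=S^1$, $R(G)=\mathbb Z[z^{\pm1}]$ and $F=M^G$. K-theory is complex, $\mathbb Z/2$-graded and compactly supported. An equivariant index is *rigid* if it does not involve $z$. If an action does not lift to a spin structure, we replace $G$ by its double cover.

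For a real bundle, $S_t$ and $\Lambda_t$ denote the total symmetric and exterior powers of its complexification, and $\Delta$ denotes its spinor bundle. Put $\Theta(T)=\bigotimes_{j\ge1}S_{q^j}T$ and

$$Q_0(V)=(\Delta^+-\Delta^-)(V)\otimes\bigotimes_{j\ge1}\Lambda_{-q^j}V,\qquad Q_1(V)=\Delta(V)\otimes\bigotimes_{j\ge1}\Lambda_{q^j}V,$$

$$Q_2(V)=\bigotimes_{j\ge1}\Lambda_{-q^{j-1/2}}V,\qquad Q_3(V)=\bigotimes_{j\ge1}\Lambda_{q^{j-1/2}}V .$$

Let $M$ be a closed odd-dimensional spin $G$-manifold with Dirac operator $D$. Let $g$ be an equivariant automorphism of an equivariant complex bundle $E$. For a coefficient bundle $R$, the Toeplitz operator $\mathcal T\otimes R\otimes(E,g)$ is $P_+gP_+$, where $P_+$ is the nonnegative spectral projection of $D\otimes R\otimes E$.

### Known results

In even dimensions, Witten's rigidity conjecture was proved by Taubes [T] and Bott–Taubes [BT]. Liu [L] generalized it and proved vanishing theorems for negative anomaly. Liu–Ma–Zhang [LMZ1] proved integral versions for families. Wiemeler [W] proved rigidity of the elliptic genus of a single even-dimensional oriented manifold whose universal cover is spin.

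Numerical genera twisted by classes from the orbit space, the fundamental group, or the normal bundle of a foliation were studied by Hara [Ha], Gong–Liu [GL] and Liu–Ma–Zhang [LMZ2]. These twists are precursors of the coefficients used here.

In odd dimensions, Liu–Wang [LW] proved rigidity of the untwisted Toeplitz operator for invariant $g$. They treated the Witten twists when $F$ is one-dimensional.

Han–Yu [HY, Theorem 1.1 and Corollary 3.7] proved rigidity of $\mathcal T\otimes\Theta(TM)\otimes Q_a(TM)\otimes(\mathbb C^N,g)$, $a=2,3$, for invariant $g:M\to SO(N)$. They assume that $g$ is trivial on $\pi_1$ and that its class $c_3(M,[g])\in H^3(M;\mathbb R)$ vanishes. Guan–Liu–Wang [GLW1, GLW2] treated further twists and spin$^c$ manifolds, still for invariant $SO(N)$-valued $g$ subject to topological restrictions.

### New results

Over $F$, write $(E,g)=\bigoplus_k(E_k,g_k)$, where $G$ acts on $E_k$ with weight $k$.

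**Theorem A.** *Let $M$ be a closed oriented odd-dimensional $G$-manifold. Suppose that $[E_k,g_k]\in K^1(F)$ is torsion for every $k\neq0$. This holds, for example, for every invariant map $g:M\to GL(N,\mathbb C)$.*

1. *If $M$ is spin, then $\mathcal T\otimes\Theta(TM)\otimes Q_a(TM)\otimes(E,g)$ is rigid for $a=1,2,3$. In particular, the Toeplitz–Rarita–Schwinger operator $\mathcal T\otimes T_{\mathbb C}M\otimes(E,g)$ is rigid.*
2. *For $a=1$, where $D\otimes\Delta(TM)$ is the odd signature operator, it suffices that the universal cover of $M$ be spin.*

For the general theorem, let $M\to B$ be a smooth fibre bundle of closed manifolds with a fibrewise $G$-action. The fibre dimension is arbitrary. From now on all tangent bundles are vertical, and $T=TM$ is oriented. Let $V_0,\dots,V_3$ be oriented equivariant real bundles, with $V_0$ of even rank, and put $V=\bigoplus_a V_a$.

Call an oriented bundle *almost spin* if its $w_2$ pulls back to zero under every map $S^2\to M$. We assume:

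- **(S1)** $T\oplus V_0\oplus V_1$ has an equivariant spin structure, and $T\oplus V_0\oplus V_2$ and $T\oplus V_0\oplus V_3$ are almost spin.
- **(S2)** Each of $T,V_0,\dots,V_3$ becomes almost spin after adding some equivariant complex line bundle.

These conditions hold in each of the following cases, where unlisted $V_a$ are zero:

- all five bundles are equivariantly spin;
- $V_1=T$ is almost spin;
- $T$ is equivariantly spin$^c$ with determinant $L$, and either $V_0=L$ or $V_1=V_2=V_3=L$.

By (S1), the family $D\otimes\Theta(T)\otimes\bigotimes_aQ_a(V_a)$ is globally defined. Let $\Sigma\in K_G^*(T)[[q^{1/2}]]$ be its symbol. For $x\in K_G^*(M)$, write

$$x|_F=\sum_k x_kz^k,\qquad \operatorname{Ell}(x)=\operatorname{Ind}(x\Sigma)=\sum_{j,k}a(j,k)\,q^jz^k ,$$

with $x_k\in K^*(F)$ and $a(j,k)\in K^*(B)$. Thus $a(j,k)=0$ for $j<0$.

Let $u=c_1^G(z)$, and let $\lambda$ be the integral spin class $p_1/2$. We use two forms of the anomaly condition, each involving an integer $e$.

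- **(A$_{\mathbb Q}$)** Rationally, $(p_1^G(V)-p_1^G(T))|_F=eu^2+\beta$ for some $\beta\in H^4(F;\mathbb Q)$.
- **(A$_{\mathbb Z}$)** The integer $e$ is even, and $T\oplus V$ has an equivariant spin structure with $\lambda^G(T\oplus V)-p_1^G(T)=\frac e2u^2+\beta$, where $\beta$ is pulled back from $H^4(M/G;\mathbb Z)$.

If $V\cong T$, both hold with $e=0$. Indeed, $T\oplus T=T_{\mathbb C}$ is then an $SU$-bundle, so its class $\lambda$ is $-c_2(T_{\mathbb C})=p_1(T)$.

**Theorem B.** *Assume (S1) and (S2), and let $x\in K_G^*(M)$.*

1. *If (A$_{\mathbb Z}$) holds and $x_k=0$ for all $k\ne0$, then, in $K^*(B)$,*
$$a(j,k)=a(j+2k+2e,\;k+2e).\tag{1}$$
*Consequently $\operatorname{Ell}(x)$ is rigid if $e=0$ and vanishes if $e<0$.*
2. *If (A$_{\mathbb Q}$) holds and $x_k$ is torsion for all $k\neq0$, the same conclusions hold in $K^*(B)\otimes\mathbb Q$.*

For $x=1$ and the usual spin operators on even-dimensional fibres, part 1 is due to [LMZ1], where the anomaly condition is weakened further. What is new is the class of coefficients $x$, together with the treatment of torsion and of non-spin fibres for these coefficients. Nothing is assumed about how the finite isotropy groups act on $x$.

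Part 2 also removes the hypotheses on $\pi_1$ and $c_3$ from the rigidity and vanishing results [HY, Theorems 3.3 and 3.4], whenever the operators there are defined. Each $q$-coefficient of their automorphisms is an invariant map, so part 2 applies to it.

Finally, we determine what happens for arbitrary $x$. Let $N$ be the normal bundle of $F$. For $\xi\in K^*(F)$, put

$$\Omega=\frac{\Sigma|_{TF}}{\Lambda_{-1}N},\qquad \Phi(\xi)=\operatorname{Ind}_F(\xi\,\Omega).$$

The fixed point formula reads $\operatorname{Ell}(x)=\sum_kz^k\Phi(x_k)$.

**Theorem C.**

1. *Assume (S1), (S2) and (A$_{\mathbb Q}$) with $e=0$, and work over $\mathbb Q$. For any $x\in K^*_G(M)$, the index $\operatorname{Ell}(x)$ is rigid if and only if $\Phi(x_k)=0$ for all $k\ne0$.*
2. *Let $X$ be a closed $G$-manifold and $x\in K_G^1(X)$. Suppose that $x_k\in K^1(X^G)$ is not torsion for some $k\neq0$. Then there are a closed odd-dimensional spin manifold $M$ with nontrivial action and an equivariant map $f:M\to X$ such that the Toeplitz–Rarita–Schwinger operator of $f^*x$ is not rigid.*
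3. *If $x\in K_G^*(X)$ merely has $x_k\ne0$ for some $k\ne0$, then integral rigidity fails for the pullback of $x$ to some spin family, with $V=V_3=T$.*

The overall strategy is to shift $z$ by powers of $q$ and cancel poles on the fixed sets of finite subgroups. It comes from [T, BT, LMZ1]. We carry it out with symbol classes on flag bundles. This gives an extension statement, Proposition 4, that does not involve $x$ and can therefore be multiplied by any coefficient class.

## 2. Standard tools

Let $\mathcal S\subset\mathbb Z[z^{\pm1}]$ be the multiplicative set generated by the elements $1-z^k$, $k\ge1$. For every abelian group $A$, the map $A[z^{\pm1}]\to\mathcal S^{-1}A[z^{\pm1}]$ is injective. So inverting $\mathcal S$ loses no torsion in $A$.

**(T1) Localization** [S, §4]. Let $X$ be a compact $G$-manifold, or an equivariant vector bundle over one. Let $X'$ be the fixed set of a closed subgroup. The kernel and cokernel of $K_G^*(X)\to K_G^*(X')$ are killed by a product of factors $1-z^k$, where each $k$ is the order of an isotropy group in $X\setminus X'$.

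**(T2) Fixed point formula** [AS1, AS]. Let $Y\to B$ be a family as above, and let $N^Y$ be the normal bundle of $Y^G$ in $Y$. For $\alpha\in K_G^*(TY)$,

$$\operatorname{Ind}_Y\alpha=\operatorname{Ind}_{Y^G}\bigl(\alpha|_{TY^G}/\Lambda_{-1}N^Y\bigr)\quad\text{in }\mathcal S^{-1}K^*(B)[z^{\pm1}].$$

Only $\mathcal S$ needs to be inverted here. On each component, $\Lambda_{-1}N^Y$ is a unit times an element of $\mathcal S$, plus a nilpotent. For $i:TY^G\to TY$, the formula then follows from (T1) and the identities $i^*i_!=\Lambda_{-1}N^Y$ and $\operatorname{Ind}_Y\circ\, i_!=\operatorname{Ind}_{Y^G}$.

**(T3) Flag bundles** [A, §4]. Let $\rho:X'\to X$ be the full flag bundle of an equivariant principal bundle with compact connected structure group. The fibrewise Dolbeault operator gives an $R(G)$-linear map $\rho_!:K_G^*(X')\to K_G^*(X)$ with $\rho_!\rho^*=\mathrm{id}$. It commutes with restriction to closed invariant subspaces of $X$.

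**(T4) Line bundles** [HaY; AS2, §6]. Equivariant complex line bundles on a compact $G$-manifold are classified by $c_1^G\in H^2_G(\,\cdot\,;\mathbb Z)$.

In §§3–6 we assume (S1), (S2) and one of the two anomaly conditions. **Under (A$_{\mathbb Q}$), all K-groups are tensored with $\mathbb C$.**

## 3. Splitting along the fixed set of a finite subgroup

Let $C\subset G$ have order $n\geq 1$, and let $Y$ be a component of $M^C$ that meets $F$. Give all bundles invariant metrics.

Over $Y$, the element $e^{2\pi i/n}$ decomposes an oriented equivariant bundle $W$ into its $(\pm1)$-eigenbundles $W^\pm$ and complex bundles on which it acts by nonreal scalars. The rank of $W^-$ is even, because the action preserves orientation.

A *splitting* of a fibre of $W$ is an ordered orthogonal decomposition into oriented planes and oriented lines. The planes of a $G$-fixed splitting have integer weights. The next lemma adapts arguments of [BT, §§9–10] and [W].

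**Lemma 1.**

1. *Let $W$ be almost spin. Suppose two $G$-fixed splittings, with weights $(m_i)$ and $(m_i')$, are joined by a path of $C$-fixed splittings. Then the numbers $(m_i-m_i')/n$ are integers with even sum.*
2. *For $W=T,V_0,\dots,V_3$, the bundles $W^\pm$ over $Y$ are orientable.*

*Proof.* (1) Sweep the path by $G/C$. This gives an equivariant map from $S^2$, rotated with speed $n$, to the space of splittings. The pullback of $W$ is a sum of trivial real lines and of equivariant complex line bundles with weights $m_i,m_i'$ at the poles. These line bundles have degrees $\pm(m_i-m_i')/n$. The sum of the degrees is $w_2(W)[S^2]=0$ modulo $2$.

(2) Adding a complex line bundle does not affect orientability of $W^\pm$. By (S2), we may therefore assume that $W$ is almost spin.

Suppose a loop in $Y$, based at a point of $F$, reverses the orientation of one of $W^\pm$. Since $W$ is oriented, it reverses both. Choose a $G$-fixed splitting at the base point that refines the eigenbundle decomposition, and transport it around the loop.

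Special orthogonal and unitary groups are connected. We can therefore continue the path within the fibre until it reaches the original splitting with one plane of $W^-$ and one summand of $W^+$ reversed.

The plane of $W^-$ has weight $\equiv n/2\pmod n$, so it contributes an odd number to $\sum_i(m_i-m_i')/n$. The summand of $W^+$ is either a line or a plane with weight divisible by $n$, so it contributes an even number. This contradicts (1). ∎

Orient these eigenbundles. Let $\rho:Y'\to Y$ be the fibre product of the full flag bundles of all the eigenbundles of $T,V_0,\dots,V_3$. Then $Y'$ is connected, $C$ acts trivially on it, and (T3) applies.

Over $Y'$, each of the five bundles is a sum of equivariant complex line bundles $L_i$, plus one trivial real line if its rank is odd. Reversing a summand if necessary, we make these decompositions compatible with the given orientations.

Write $I=I_T\sqcup I_0\sqcup\dots\sqcup I_3$ for the corresponding set of indices. Put $\eta_i=-1$ for $i\in I_T$ and $\eta_i=1$ otherwise. Define

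$$\langle k,k'\rangle=\sum_i\eta_ik_ik_i',\qquad h(k)=\tfrac12\langle k,k\rangle,\qquad \Pi=\Bigl\{k\in\mathbb Z^I:\sum_i k_i\text{ is even}\Bigr\}.$$

The quadratic form $h$ is integer-valued on $\Pi$.

Let $F'=(Y')^G$, which is nonempty. The weights of the $L_i$ form a locally constant function $m:F'\to\mathbb Z^I$. Fix one of its values $m^\circ$, and put

$$\kappa=(m-m^\circ)/n .$$

Adding the classes $w_2$ of the three bundles in (S1) shows that $T\oplus V$ is almost spin. Lemma 1(1), applied to $T\oplus V$ and to $T\oplus V_0\oplus V_2$, gives

$$\kappa\in\Pi,\qquad \sum_{i\in I_T\cup I_0\cup I_2}\kappa_i\equiv0\pmod 2.\tag{2}$$

Let $y=(c_1^G(L_i))_{i\in I}$. Then $p_1^G(V)-p_1^G(T)$ pulls back to $\langle y,y\rangle$.

Under (A$_{\mathbb Z}$), and for $I\neq\emptyset$, the spin structure supplies an equivariant square root of $\bigotimes_i L_i$. It thus gives an equivariant principal bundle $\mathcal P\to Y'$ for the torus $\mathbb T=(\Pi\otimes\mathbb R)/\Pi$. We then regard $y$ as the Chern class of $\mathcal P$, in $H^2_G(Y';\mathbb Z)\otimes\Pi$. The class $\lambda^G(T\oplus V)-p_1^G(T)$ pulls back to $h(y)$, since this identity holds in the torsion-free group $H^4(B\mathbb T;\mathbb Z)$.

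On $F'$ we have $y=\bar y+mu$ with $\bar y$ nonequivariant. Comparing powers of $u$ in the anomaly condition gives $\langle m,m\rangle=e$ and $\langle m,\bar y\rangle=0$. The second equality holds integrally under (A$_{\mathbb Z}$) and rationally under (A$_{\mathbb Q}$). With our convention on coefficients, in both cases

$$\langle m,m\rangle=e,\qquad \prod_iL_i^{\eta_im_i}=z^e\quad\text{in }K_G^0(F').\tag{3}$$

## 4. Extending a line bundle from the fixed set

On $F'$ define $\ell=\bigotimes_iL_i^{\eta_i\kappa_i}$. Its exponents can vary from one component of $F'$ to another, so it does not obviously extend to $Y'$.

**Lemma 2.** *For every $t\in\mathbb Z$, the class $\ell^{\,t}$ lies in the image of $K_G^0(Y')\to K_G^0(F')$.*

We may assume $I\ne\emptyset$.

*Proof under (A$_{\mathbb Z}$).* Put $\Gamma=G/C$, so that $G\times\Gamma$ acts on $Y'$. The group $C$ acts on $\mathcal P$ through a homomorphism $C\to\mathbb T$. As $Y'$ is connected, this homomorphism is everywhere the restriction of the cocharacter $m^\circ:G\to\mathbb T$.

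Twisting the $G$-action on $\mathcal P$ by the inverse of $m^\circ$ therefore gives a $\Gamma$-action, which commutes with the original $G$-action. Let $\tilde y\in H^2_{G\times\Gamma}(Y';\mathbb Z)\otimes\Pi$ be the resulting Chern class, and let $w$ be the standard generator of $H^2(B\Gamma;\mathbb Z)$. Then

$$\tilde y|_{F'}=y+\kappa w .$$

The map $Y'\to M/G$ is $(G\times\Gamma)$-invariant, so the class

$$h(\tilde y)-\tfrac e2u^2-\beta\in H^4_{G\times\Gamma}(Y';\mathbb Z)$$

is defined. By (A$_{\mathbb Z}$), it vanishes when the $\Gamma$-action is forgotten. The Gysin sequence shows that it equals $wc$ for some $c\in H^2_{G\times\Gamma}(Y';\mathbb Z)$. Restricting to $F'$ gives

$$w\,c|_{F'}=\langle\kappa,y\rangle w+h(\kappa)w^2\quad\text{in }H^*(F';\mathbb Z)[u,w].$$

Cancel $w$, and then set $w=0$. The image of $c$ in $H_G^2(Y';\mathbb Z)$ restricts to $\langle\kappa,y\rangle=c_1^G(\ell)$. By (T4), $\ell$ extends to an equivariant line bundle on $Y'$. ∎

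*Proof under (A$_{\mathbb Q}$).* By (T1), the cokernel of restriction is killed by an element of $\mathcal S$. By the Chinese remainder theorem, it suffices to extend $\ell^{\,t}$ modulo $(z-\zeta)^p$, for each root of unity $\zeta$ and each $p\geq1$.

Modulo $(z-\zeta)^p$, every class on $(Y')^\zeta$ extends to $Y'$, again by (T1). So it suffices to extend over each component $Z$ of $(Y')^\zeta$ that meets $F'$.

Let $n'$ be the order of the group generated by $C$ and $\zeta$. Let $m,m'$ be the weight vectors at two points of $Z\cap F'$, with corresponding vectors $\kappa,\kappa'$. Lemma 1(1), applied to this larger group, gives $m'=m+n'\nu$ with $\nu\in\Pi$. Since $\langle m',m'\rangle=\langle m,m\rangle$, we get $\langle m,\nu\rangle=-n'h(\nu)$. Hence the weights of $\ell$ at the two points differ by

$$\langle\kappa',m'\rangle-\langle\kappa,m\rangle=n'\langle\kappa',\nu\rangle+\frac{n'}n\langle\nu,m\rangle\in n'\mathbb Z .$$

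So $\zeta$ acts on $\ell|_{Z\cap F'}$ by a single scalar $\mu$, and $\mu^{-1}\ell$ is unipotent modulo $(z-\zeta)^p$.

By (3), the line bundle $\mathcal L=z^e\prod_iL_i^{-\eta_im_i^\circ}$ on $Y'$ restricts to the class $\ell^n$. On $Z\cap F'$ we therefore have

$$\ell^{\,t}\equiv\mu^t\sum_{j\ge0}\binom{t/n}{j}(\mu^{-n}\mathcal L-1)^j \pmod{(z-\zeta)^p},$$

where only finitely many terms are nonzero. A sufficiently long partial sum is the required class on $Z$. ∎

We also need a way to descend from $Y'$ to $Y$. Write $T_{F'}$ for the pullback of $TY^G$ to $F'$.

**Lemma 3.** *Let $\alpha\in K_G^*(\rho^*TY)$ and $b\in\mathcal S^{-1}K_G^*(TY^G)$ have the same image in $\mathcal S^{-1}K_G^*(T_{F'})$. Then $(\rho_!\alpha)|_{TY^G}=b$. In particular, pullback from $TY^G$ to $T_{F'}$ is injective.*

*Proof.* The fixed set of the total space of $\rho^*TY^G\to\rho^{-1}(Y^G)$ is $T_{F'}$. By (T1), $\alpha$ and $\rho^*b$ agree on $\rho^*TY^G$ after inverting $\mathcal S$. Apply $\rho_!$ and (T3). For the last assertion, take $\alpha=0$. ∎

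## 5. Cancellation of poles

Write $T_{\mathbb C}|_F=\bigoplus_vT_vz^v$. Then

$$\Omega=\mathcal N\cdot\prod_{\substack{j\ge0,\ v\in\mathbb Z\\(j,v)\ne(0,0)}}\Lambda_{-q^jz^v}(T_v)^{-1}.\tag{4}$$

Here $\mathcal N$ is the restriction to $TF$ of the symbol of $D\otimes\bigotimes_aQ_a(V_a)$. It is a product of Laurent polynomials in $z$ and $q^{1/2}$.

Let $s=r/n$ be rational, in lowest terms with $n\geq1$. Substituting $zq^s$ for $z$ in every factor of (4) defines

$$\Omega_s\in\bigl(\mathcal S^{-1}K_G^*(TF)\bigr)((q^{1/2n})).$$

Each denominator is invertible. If $j+sv\ne0$, its lowest $q$-coefficient is a line bundle up to sign. If $j+sv=0$, then $v\neq0$, and it becomes invertible after inverting $\mathcal S$. The products converge $q$-adically because only finitely many weights occur.

**Proposition 4.** *Let $C$ have order $n$, and let $Y$ be a component of $M^C$ that meets $F$. There is a series $\Sigma_{Y,s}\in K_G^*(TY)((q^{1/2n}))$ such that*

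$$\Omega_s|_{TY^G}=\Sigma_{Y,s}|_{TY^G}\big/\Lambda_{-1}N^Y .$$

*Moreover, $\Omega_2=(zq)^{-2e}\,\Omega_0$.*

*Proof.* **Step 1: theta functions.** Put

$$\theta_0(t)=(t^{-1/2}-t^{1/2})\prod_{j\ge1}(1-q^jt)(1-q^jt^{-1}),$$

$$\theta_1(t)=(t^{-1/2}+t^{1/2})\prod_{j\ge1}(1+q^jt)(1+q^jt^{-1}),$$

$$\theta_2(t)=\prod_{j\ge1}(1-q^{j-1/2}t)(1-q^{j-1/2}t^{-1}),\qquad \theta_3(t)=\prod_{j\ge1}(1+q^{j-1/2}t)(1+q^{j-1/2}t^{-1}).$$

Reindexing the products gives, for $b\in\mathbb Q$ and $k\in\mathbb Z$,

$$\theta_a(q^{b+k}t)=\epsilon_a^k\;q^{(b^2-(b+k)^2)/2}\;t^{-k}\;\theta_a(q^bt),\tag{5}$$

where $\epsilon_0=\epsilon_2=-1$ and $\epsilon_1=\epsilon_3=1$.

For $b\in\mathbb Z$, put $\vartheta_b(t)=\theta_0(q^bt)/(1-t)$. Then $\vartheta_{b+k}$ and $\vartheta_b$ are related by the same factor as in (5) with $a=0$. The lowest $q$-coefficient of $\vartheta_b(t)$ is a power of $t^{1/2}$, up to sign. The same is true of $\theta_0(q^bt)$ when $b\notin\mathbb Z$.

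**Step 2: the pullback of $\Omega_s$.** For $A\subset I_T$, let $U_A$ be the product of the Thom classes of the $L_i$, $i\in A$, normalized to have Euler classes $1-L_i^{-1}$. If $T$ has odd rank, include the generator of $K^1(\mathbb R)$ for its trivial line.

By the usual formulas for spinors on a maximal torus, the symbol of $D\otimes(\Delta^+-\Delta^-)(V_0)\otimes\Delta(V_1)$ pulls back over $Y'$ to

$$\pm\,U_{I_T}\prod_{i\in I_T}L_i^{1/2}\prod_{i\in I_0}(L_i^{-1/2}-L_i^{1/2})\prod_{i\in I_1}(L_i^{-1/2}+L_i^{1/2}).$$

The sign is constant on the connected space $Y'$. Here and below, half powers enter only through the product $\prod_{I_T\cup I_0\cup I_1}L_i^{1/2}$. This product denotes the equivariant line bundle supplied by the spin structure in (S1).

On a component of $F'$, let $J_0=\{i\in I_T:m_i=0\}$. The substitution $z\mapsto zq^s$ multiplies $L_i$ by $q^{sm_i}$. So the pullback of $\Omega_s$ to $T_{F'}$ is

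$$c(q)\,U_{J_0}\,\frac{\prod_{a=0}^3\prod_{i\in I_a}\theta_a(q^{sm_i}L_i)}{\prod_{i\in I_T\setminus J_0}\theta_0(q^{sm_i}L_i)\ \prod_{i\in J_0}\vartheta_0(L_i)}.\tag{6}$$

The series $c(q)\in\mathbb Z[[q^{1/2}]]$ collects the sign and the contributions of the trivial real lines. It is the same on all components of $F'$.

**Step 3: a symbol over $Y'$.** Put $b_i=sm_i^\circ$. Let $J\subset I_T$ index the planes that lie in $\rho^*TY$. For $i\in I_T$, we have $i\in J$ exactly when $n$ divides $m_i^\circ$, that is, when $b_i\in\mathbb Z$. Define

$$\Psi=c(q)\,U_J\,\frac{\prod_{a=0}^3\prod_{i\in I_a}\theta_a(q^{b_i}L_i)}{\prod_{i\in I_T\setminus J}\theta_0(q^{b_i}L_i)\ \prod_{i\in J}\vartheta_{b_i}(L_i)} .$$

By Step 1, the denominators are invertible without localization. Hence $\Psi\in K_G^*(\rho^*TY)((q^{1/2n}))$.

On $T_{F'}$ we have

$$U_J\big/\Lambda_{-1}N^Y=U_{J_0}\prod_{i\in J\setminus J_0}(1-L_i)^{-1}.$$

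Thus $\Psi/\Lambda_{-1}N^Y$ restricts to the expression (6), with each $sm_i$ replaced by $b_i$ and each $\vartheta_0(L_i)$ replaced by $\vartheta_{b_i}(L_i)$.

Now $sm_i=b_i+r\kappa_i$ for every $i$. By (5), expression (6) equals the restriction of $\Psi/\Lambda_{-1}N^Y$ multiplied by

$$(-1)^{r\sum_{I_T\cup I_0\cup I_2}\kappa_i}\cdot q^{\,s^2(\langle m^\circ,m^\circ\rangle-\langle m,m\rangle)/2}\cdot\ell^{-r}.$$

The first factor is $1$ by (2), and the second is $1$ by (3). By Lemma 2, the third is the restriction of some $\chi\in K_G^0(Y')$.

Set $\Sigma_{Y,s}=\rho_!(\chi\Psi)$. Lemma 3, applied to each $q$-coefficient, gives the first assertion.

**Step 4: periodicity.** Take $n=1$, so that $Y$ is a component of $M$. Compare (6) for $s=2$ and $s=0$, using (5) with $b=0$ and $k=2m_i$. The two expressions differ by the factor

$$q^{-2\langle m,m\rangle}\prod_iL_i^{-2\eta_im_i},$$

which equals $(zq)^{-2e}$ by (3). The injectivity statement in Lemma 3 completes the proof. ∎

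For $\xi\in K^*(F)$, put $\Phi_s(\xi)=\operatorname{Ind}_F(\xi\,\Omega_s)$, so that $\Phi_0=\Phi$. Call such a series *regular* if all its $q$-coefficients lie in $K^*(B)[z^{\pm1}]$.

**Corollary 5.** *For every $x\in K_G^*(M)$ and every $s\in\mathbb Q$, the series $\sum_kz^k\Phi_s(x_k)$ is regular.*

*Proof.* By Proposition 4 and (T2), it equals $\sum_Y\operatorname{Ind}_Y(x|_Y\cdot\Sigma_{Y,s})$, where $Y$ runs over the components of $M^C$ that meet $F$. ∎

## 6. Proofs of Theorems A and B

**Lemma 6.** *Let $\xi\in K^*(F)$, and suppose that $\Phi_s(\xi)$ is regular for every $s\in\mathbb Q$. Then the coefficients of $\Phi(\xi)$ satisfy (1).*

*Proof.* Call the numbers $-j/v$, with $j\ge0$, $v\ne0$ and $T_v\ne0$, *walls*. They are rational and form a closed discrete subset of $\mathbb R$.

Let $\tau\in\mathbb R$ not be a wall, and give $q^jz^k$ the degree $j+\tau k$. Put $t=q^jz^v$ and $d=\operatorname{rank}T_v$. On each component of $F$, expand the inverse factors of (4) by the rule

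$$\Lambda_{-t}(T_v)^{-1}=\begin{cases}S_t(T_v),& j+\tau v>0,\\[2pt] (-t)^{-d}(\det T_v)^{-1}S_{t^{-1}}(T_v^*),& j+\tau v<0.\end{cases}$$

Every factor, including those of $\mathcal N$, has only finitely many terms below any given degree. Given a bound, all but finitely many factors equal $1$ plus terms of degree above that bound. So each monomial of the product receives only finitely many contributions.

Multiply the product by $\xi$ and apply $\operatorname{Ind}_F$ to each coefficient. This gives a formal two-variable series $\mathcal E_\tau(z,q)$ with coefficients in $K^*(B)$. It depends only on the signs of the numbers $j+\tau v$. Hence it is constant as $\tau$ varies in an interval containing no wall.

Let $s\in\mathbb Q$, and let $\varepsilon>0$ be small. At $\tau=s\pm\varepsilon$, a factor with $j+sv\ne0$ is expanded exactly as in the definition of $\Omega_s$. A factor with $j+sv=0$ is expanded in increasing powers of $z^{\pm1}$. Therefore $\mathcal E_{s+\varepsilon}(zq^s,q)$ is obtained from $\Phi_s(\xi)$ by expanding each $q$-coefficient at $z=0$. Likewise, $\mathcal E_{s-\varepsilon}(zq^s,q)$ is obtained by expanding at $z=\infty$.

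By regularity these coefficients are Laurent polynomials, so

$$\mathcal E_{s-\varepsilon}(zq^s,q)=\Phi_s(\xi)=\mathcal E_{s+\varepsilon}(zq^s,q).$$

The substitution $z\mapsto zq^s$ is injective on monomials. Hence $\mathcal E_\tau$ does not change across any wall, and is independent of $\tau$.

Taking $s=0$ identifies $\mathcal E_\tau$ with $\Phi(\xi)$. Taking $s=2$ and using Proposition 4 gives

$$\Phi(\xi)(zq^2,q)=\Phi_2(\xi)=(zq)^{-2e}\,\Phi(\xi)(z,q).$$

Comparing the coefficients of $q^{j+2k}z^k$ yields (1). ∎

**Proof of Theorem B.** With our convention on coefficients, $x|_F=x_0$ in both parts. So $\operatorname{Ell}(x)=\Phi(x_0)$ by (T2). By Corollary 5, every $\Phi_s(x_0)$ is regular, and Lemma 6 gives (1).

Iterating (1) in both directions gives

$$a(j,k)=a(j+2tk+2t^2e,\;k+2te)\qquad(t\in\mathbb Z).$$

Suppose that $e<0$, or that $e=0$ and $k\ne0$. Then the first argument on the right is negative for a suitable $t$, so $a(j,k)=0$. ∎

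**Proof of Theorem A.** The pair $(E,g)$ defines a class $x\in K^1_G(M)$ with $x_k=[E_k,g_k]$. We use the standard identification of the Toeplitz index with an index pairing [APS, BD].

On each weight space, the index of $P_+gP_+$ is, up to a fixed sign, the spectral flow of a path $D_t$ from the twisted Dirac operator to its conjugate by $g$. This spectral flow is the index of $\partial_t+D_t$ on $M\times S^1$, with the ends of the bundle glued by $g$. By the equivariant index theorem, the Toeplitz index in Theorem A is therefore $\pm\operatorname{Ell}(x)$, where $B$ is a point, $V_a=TM$, and the other three bundles are zero.

Conditions (S1) and (S2) hold in both parts of the theorem. In part 2, this is because $TM$ is almost spin and $TM\oplus TM$ has a canonical equivariant spin structure. Condition (A$_{\mathbb Q}$) holds with $e=0$. Since $R(G)$ is torsion-free, Theorem B(2) gives rigidity.

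Finally, $T_{\mathbb C}M$ is the coefficient of $q^{1/2}$ in $\Theta(TM)\otimes Q_3(TM)$. ∎

## 7. Proof of Theorem C

**Part 1.** Tensor with $\mathbb C$. Then $K^*(TF)$ is a finite-dimensional module over the finite-dimensional algebra $K^0(F)$. The numerator and denominator products in (4) converge locally uniformly for $z\in\mathbb C^*$ and $|q^{1/2}|<1$. Each $\Lambda_{-t}(T_v)$ is invertible for $t\neq1$.

So $\operatorname{Ind}_F(x_k\Omega)$ defines a meromorphic function $\varphi_k$ of $(z,q^{1/2})$. For fixed $z$ with $|z|\ne1$, the series $\Phi_s(x_k)$ is the Laurent expansion of $\varphi_k(zq^s,q)$ at $q^{1/2n}=0$. This has two consequences:

- $\Phi(x_k)=0$ if and only if $\varphi_k=0$, and in that case every $\Phi_s(x_k)$ vanishes.
- $\varphi_k(zq^2,q)=\varphi_k(z,q)$, because $\Omega_2=\Omega_0$ when $e=0$.

Suppose that $\Phi(x_k)=0$ for all $k\ne0$. Then $\operatorname{Ell}(x)=\Phi(x_0)$, and Corollary 5 shows that every $\Phi_s(x_0)$ is regular. Lemma 6 gives (1), and rigidity follows as in the proof of Theorem B.

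Conversely, suppose that $\operatorname{Ell}(x)$ is rigid. Then $\sum_kz^k\varphi_k(z,q)$ is a function $\psi(q)$ independent of $z$. Replacing $z$ by $zq^{2t}$ gives

$$\sum_kq^{2tk}z^k\varphi_k(z,q)=\psi(q)\qquad(t\in\mathbb Z).$$

The sum is finite, and the numbers $q^{2k}$ are distinct for $0<|q|<1$. The Vandermonde determinant then forces $\varphi_k=0$ for all $k\ne0$.

**Parts 2 and 3.** Give $\mathbb{HP}^2$ a nontrivial linear circle action that lifts to its spin structure. Its Pontryagin numbers are $p_1^2=4$ and $p_2=7$. Hence

$$\operatorname{Ind}D=\frac{7p_1^2-4p_2}{5760}=0,\qquad \operatorname{Ind}(D\otimes T_{\mathbb C})=-\frac{p_1^2}{24}+\frac{p_1^2-2p_2}{12}=-1 .$$

By Theorem B with $x=1$, the equivariant indices are these same constants.

For part 3, consider the family $X^G\times\mathbb{HP}^2\to X^G$, mapped to $X$ through the first factor. The index of $D\otimes T_{\mathbb C}$, twisted by the pullback of $x$, is $-\sum_lx_lz^l$. This is not rigid.

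For part 2, we have $\operatorname{ch}x_k\ne0$. By Serre's finiteness theorem, rational framed bordism equals rational homology. So there are a closed stably parallelizable odd-dimensional manifold $Z$ and a map $f_0:Z\to X^G$ with $\langle f_0^*\operatorname{ch}x_k,[Z]\rangle\ne0$.

Let $M=Z\times\mathbb{HP}^2$, with $G$ acting trivially on $Z$, and let $f$ be the projection to $Z$ followed by $f_0$. By multiplicativity of the index, the Toeplitz–Rarita–Schwinger index of $f^*x$ is

$$\pm\sum_l\langle f_0^*\operatorname{ch}x_l,[Z]\rangle\,z^l .$$

Its coefficient of $z^k$ is nonzero, so it is not rigid. ∎
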